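\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage[round]{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand\dd{\mathrm{d}}
\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\newcommand\PP{\mathbb{P}}
\newcommand\ind{\mathbf{1}}
\newcommand\Cov{\mathrm{Cov}}

\begin{document}

\begin{center}
{\Large\sc Strong mixing of Hawkes processes\\[1ex] from a first-moment bound}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent{\bf Abstract.}
This paper gives a one-page proof of the theorem of Cheysson and Lang on the strong mixing of linear Hawkes processes: the coefficients are $\mathcal O(r^{-\delta})$ when the reproduction kernel has a moment of order $1+\delta$, and decay exponentially when it has an exponential moment.
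We bound them by the mean number of late points that descend from early immigrants, and we bound the intensity of these points with a submultiplicative weight.
Both rates come from the same inequality, and no estimate on the size, length or covariance of a cluster is needed.
The argument also yields absolute regularity, with the same rates, for multivariate and non causal processes.

\section{Introduction}

In the point process of \citet{Hawkes1971}, each event raises the rate of later ones.
\citet{Hawkes1974} showed that it can be built as a population, in which immigrants arrive according to a Poisson process and found independent families, called clusters.
Dependence between distant periods is carried by the families that span them, and asymptotic statistics requires a bound on this dependence.

\citet[Theorem~1]{Cheysson2022} obtained such a bound for the strong mixing coefficient of \citet{Rosenblatt1956}.
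It is the main probabilistic result of their article, and from it they derive the consistency and asymptotic normality of Whittle's estimator for count data, through theorems of \citet{Dzhaparidze1986}.
Their proof starts from the positive association of the process and a covariance inequality of \citet{Poinas2019}.
It then controls, in eight lemmas, the covariances between the generations of a Galton--Watson tree.
\citet{Boly2023} carried this strategy over to multivariate processes, at the price of exponential estimates on the generation sizes and of an arbitrarily small loss in the exponent.
More recently, \citet{Tang2026} studied Whittle estimation through cumulants, which avoids mixing coefficients altogether.

A second strategy is to couple the process with a copy deprived of its old clusters.
It was used by \citet{Reynaud2007} to prove concentration inequalities and by \citet{Graham2021} to construct regeneration times.
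Related couplings give convergence to equilibrium \citep{Bremaud1996,Bremaud2002} and absolute regularity for Poisson cluster models in stochastic geometry \citep{Heinrich1994}.
To draw a mixing rate from this strategy, one usually needs the tail of the length of a cluster, which is a problem of its own.
\citet{Reynaud2007} approach it through the total progeny, \citet{Moller2005} through a nonlinear equation for the distribution function of the length, and \citet{Leblanc2025}, who covers polynomial tails, through a fixed-point equation for Laplace transforms.

In this article, we keep the coupling and dispense with the study of clusters.
All that the coupling requires is the mean intensity of the descendants of past immigrants, and from one generation to the next this intensity is convolved with the reproduction function $h$.
Now if $w$ is submultiplicative, then
\begin{equation*}
h * \frac1w \le \frac{\rho}{w}, \qquad \text{where } \rho = \int h w,
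\end{equation*}
and rescaling $w$ makes $\rho$ less than one.
The mixing rate is then read off a geometric series.
Neither ingredient is new: the coupling belongs to the works above, and submultiplicative weights are a classical tool for convolutions \citep{Gelfand1964}.
Our contribution is their combination, which we have not found in the literature.
It uses no second moment, no moment of a sum of delays and no cluster length, and it treats the polynomial and exponential cases at once.

Section~\ref{sec:model} fixes the model.
Section~\ref{sec:mixing} states the theorem, together with the explicit inequality behind it, and Section~\ref{sec:extension} extends it.
Section~\ref{sec:conclusion} concludes.
The complete proof of the theorem is in Appendix~\ref{sec:proof}, and that of its extension in Appendix~\ref{sec:proofext}.

\section{The Hawkes process and its bin counts}
\label{sec:model}

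\subsection{Notation}

A point process $N$ is a random element of the space $\mathfrak N$ of locally finite counting measures on $\R$.
It has \emph{mean intensity} $g$ if $\E[N(B)] = \int_B g(x)\,\dd x$ for all Borel sets $B$.
We write $\mathcal E_{-\infty}^t$ (resp.\ $\mathcal E_t^\infty$) for the $\sigma$-algebra on $\mathfrak N$ generated by the counts of the Borel subsets of $(-\infty,t]$ (resp.\ $(t,\infty)$).
Convolution is denoted by $*$, and $x_+ = \max(x,0)$.

\subsection{The linear Hawkes process}
\label{sec:cluster}

Let $h = \mu h^\ast$ be the \emph{reproduction function}, where $0 \le \mu < 1$ and the \emph{reproduction kernel} $h^\ast$ is a probability density vanishing on $(-\infty,0)$.
Let the \emph{immigration intensity} $\eta(\cdot)$ be a measurable function with values in a bounded interval $[0,\bar\eta]$.

Generation $0$ consists of the immigrants, which form a Poisson process with intensity $\eta$.
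Each point $T$ of generation $k$, independently of everything else, has children forming a Poisson process with intensity $h(\cdot - T)$, and these children make up generation $k+1$.
The \emph{Hawkes process} $N$ is the sum of all generations.
When $\eta$ is constant, $N$ is the stationary process, unique in law among those of finite mean intensity, whose conditional intensity is
\begin{equation*}
\lambda(t) = \eta + \int_{(-\infty,t)} h(t-u)\,N(\dd u)
\end{equation*}
\citep{Hawkes1974}.
This representation is also the starting point of \citet{Cheysson2022}, and it is the only result on Hawkes processes that we use.

Given generation $k$, the expected number of points of generation $k+1$ in a set $B$ is the sum of $\int_B h(x-T)\,\dd x$ over the points $T$ of generation $k$.
Taking expectations, the mean intensities $g_k$ of the generations satisfy
\begin{equation}
\label{eqn:generations}
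g_0 = \eta, \qquad g_{k+1} = h * g_k.
\end{equation}
In particular $g_k \le \bar\eta \mu^k$, so that $N$ is locally finite.

\subsection{Bin counts}

\begin{definition}
For $\Delta > 0$, the \emph{bin-count sequence} of $N$ is given by $X_k = N\big((k\Delta,(k+1)\Delta]\big)$, $k \in \mathbb Z$.
\end{definition}

\section{Strong mixing rates}
\label{sec:mixing}

For $r > 0$, the strong mixing coefficient of $N$ is
\begin{equation*}
\alpha_N(r) \coloneqq \sup_{t \in \R}\ \sup\Big\{ \big|\Cov\big(\ind_{\mathcal A}(N), \ind_{\mathcal B}(N)\big)\big| : \mathcal A \in \mathcal E_{-\infty}^t,\ \mathcal B \in \mathcal E_{t+r}^\infty \Big\},
\end{equation*}
and $N$ is strongly mixing if $\alpha_N(r) \to 0$ as $r \to \infty$.
The coefficient $\alpha_X(r)$ is defined in the same way from $\sigma(X_k, k \le n)$ and $\sigma(X_k, k \ge n+r)$, with a supremum over $n \in \mathbb Z$.

The result to be proved is the following.

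\begin{theorem}[\citealp{Cheysson2022}, Theorem~1]
\label{thm:main}
Consider a stationary Hawkes process $N$ whose reproduction function is $h = \mu h^\ast$, with $\mu < 1$.
\begin{itemize}
\item[(i)] If $\int t^{1+\delta} h^\ast(t)\,\dd t < \infty$ for some $\delta > 0$, then $N$ is strongly mixing, with $\alpha_N(r) = \mathcal O(r^{-\delta})$.
\item[(ii)] If $\int e^{a_0 t} h^\ast(t)\,\dd t < \infty$ for some $a_0 > 0$, then $\alpha_N(r) = \mathcal O(e^{-ar})$ for some $a \in (0,a_0]$.
\end{itemize}
\end{theorem}

Stationarity plays no part in the proof, which therefore also gives Corollary~1 of the same article.

\begin{corollary}
\label{cor:nonstationary}
Statements (i) and (ii) hold for every bounded immigration intensity $\eta(\cdot)$.
\end{corollary}

We obtain both from one explicit inequality.

\begin{definition}
A \emph{weight} is a non-decreasing function $w : \R \to [1,\infty)$, equal to $1$ on $(-\infty,0]$, such that $w(x+y) \le w(x)\,w(y)$ for all $x,y \in \R$.
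\end{definition}

\begin{proposition}
\label{prop:bound}
Let $N$ be a Hawkes process with $\eta(\cdot) \le \bar\eta$, and let $w$ be a weight such that $\rho \coloneqq \int h(s) w(s)\,\dd s < 1$. Then, for all $r > 0$,
\begin{equation*}
\alpha_N(r) \le \frac{\bar\eta}{1-\rho} \int_r^\infty \frac{\dd x}{w(x)}.
\end{equation*}
\end{proposition}

The proof takes two steps.
Removing the families founded before time $0$ makes the future independent of the past, and alters it after time $r$ only if these families still have a point there.
Next, their $k$-th generation has mean intensity at most $\bar\eta\rho^k/w$.
The theorem corresponds to the weights $(1+a x_+)^{1+\delta}$ and $e^{a x_+}$ with $a$ small.
Appendix~\ref{sec:proof} contains the details.

The counts $(X_k)_{k \le n}$ and $(X_k)_{k \ge n+r}$ are read on half-lines at distance $(r-1)\Delta$ from each other.
Hence $\alpha_X(r) \le \alpha_N((r-1)\Delta)$ for $r \ge 2$, and the rates pass to the bin counts.

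\begin{corollary}
\label{cor:counts}
For a bounded immigration intensity, $\alpha_X(r) = \mathcal O(r^{-\delta})$ in case (i), and $\alpha_X(r) = \mathcal O(e^{-a\Delta r})$ in case (ii).
\end{corollary}

\begin{remark}
If $h^\ast$ has a moment of order $2+\delta$, Corollary~\ref{cor:counts} gives $\sum_r \alpha_X(r)^{1-2/\gamma} < \infty$ for every $\gamma > 2 + 2/\delta$.
This is the mixing condition that \citet[Theorems~2 and~3]{Cheysson2022} need in order to apply Dzhaparidze's results to Whittle's estimator.
The rest of that application is unchanged, and we do not repeat it.
\end{remark}

\section{Extension to multivariate and non causal processes}
\label{sec:extension}

Suppose now that the points have types $1,\dots,d$.
The immigrants of the different types form independent Poisson processes with intensities $\eta_i(\cdot) \le \bar\eta$.
A point of type $i$ at time $T$ has children of type $j$ according to a Poisson process with intensity $h_{ij}(\cdot - T)$, all these processes being independent.
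The functions $h_{ij} \ge 0$ are integrable on $\R$ and need not vanish on $(-\infty,0)$, so that a child may precede its parent, as in the non causal model of \citet[Section~6.1]{Cheysson2022}.
We assume that the matrix $M = (\int h_{ij})_{i,j}$ has spectral radius less than one.

Write $\mathcal L(\cdot)$ for the law of a random element and $\|P-Q\| = \sup_C |P(C)-Q(C)|$.
The absolute regularity coefficient of $N$ is
\begin{equation*}
\beta_N(r) \coloneqq \sup_{t \in \R} \big\| \mathcal L(U,V) - \mathcal L(U) \otimes \mathcal L(V) \big\|,
\end{equation*}
where $U$ and $V$ are the restrictions of $N$, types included, to $(-\infty,t]$ and $(t+r,\infty)$.
Taking product sets shows that $\alpha_N(r) \le \beta_N(r)$.

\begin{theorem}
\label{thm:extension}
Let $N$ be as in this section.
If $\int |t|^{1+\delta} h_{ij}(t)\,\dd t < \infty$ for some $\delta > 0$ and all $i,j$, then $\beta_N(r) = \mathcal O(r^{-\delta})$.
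If $\int e^{a_0|t|} h_{ij}(t)\,\dd t < \infty$ for some $a_0 > 0$ and all $i,j$, then $\beta_N(r) = \mathcal O(e^{-ar})$ for some $a > 0$.
\end{theorem}

Under the first moment condition, \citet[Theorem~3.1]{Boly2023} prove for stationary causal processes that $\alpha_N(r) = \mathcal O(r^{-\gamma})$ for each $\gamma < \delta$.
Theorem~\ref{thm:extension} reaches $\gamma = \delta$, for a stronger coefficient.

\section{Conclusion}
\label{sec:conclusion}

The mixing rates of linear Hawkes processes follow from the independence of the families and from the linear recursion \eqref{eqn:generations}.
This approach has three advantages: \textit{(i)} it needs only first moments; \textit{(ii)} its constants are explicit; \textit{(iii)} another tail condition calls only for another weight.
It gives upper bounds only, and we make no claim that the rates are optimal.

\appendix

\section{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:nonstationary}}
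\label{sec:proof}

We begin with Proposition~\ref{prop:bound}.
Its bound involves $\eta$ only through $\bar\eta$, so after a translation we may take $t = 0$ in the definition of $\alpha_N(r)$.
Write $N = N^- + N^+$, where $N^-$ consists of the immigrants in $(-\infty,0]$ and all their descendants, and $N^+$ of the immigrants in $(0,\infty)$ and all their descendants.
These two processes are independent, since they grow independently from disjoint parts of a Poisson process.

\begin{lemma}
\label{lem:split}
If $\mathcal A \in \mathcal E_{-\infty}^0$ and $\mathcal B \in \mathcal E_r^\infty$, then
$\big|\Cov\big(\ind_{\mathcal A}(N), \ind_{\mathcal B}(N)\big)\big| \le \E\big[N^-\big((r,\infty)\big)\big]$.
\end{lemma}

\begin{proof}
As $N^+$ has no point in $(-\infty,0]$, the variable $\ind_{\mathcal A}(N) = \ind_{\mathcal A}(N^-)$ is independent of $\ind_{\mathcal B}(N^+)$. Therefore
\begin{equation*}
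\Cov\big(\ind_{\mathcal A}(N), \ind_{\mathcal B}(N)\big)
= \E\Big[ \big(\ind_{\mathcal A}(N) - \PP(N \in \mathcal A)\big) \big(\ind_{\mathcal B}(N) - \ind_{\mathcal B}(N^+)\big) \Big].
\end{equation*}
Both factors lie in $[-1,1]$, and the second is zero unless $N^-\big((r,\infty)\big) \ge 1$.
\end{proof}

\begin{lemma}
\label{lem:intensity}
The mean intensity of $N^-$ is at most $\bar\eta \big/ \big((1-\rho)\,w\big)$.
\end{lemma}

\begin{proof}
Since $w(x) \le w(s)\,w(x-s)$,
\begin{equation}
\label{eqn:key}
\Big(h * \frac1w\Big)(x) = \int \frac{h(s)}{w(x-s)}\,\dd s \le \int \frac{h(s)\,w(s)}{w(x)}\,\dd s = \frac{\rho}{w(x)}.
\end{equation}
The immigrants of $N^-$ have intensity $\eta\,\ind_{(-\infty,0]} \le \bar\eta/w$.
By \eqref{eqn:generations}, \eqref{eqn:key} and induction, generation $k$ of $N^-$ has mean intensity at most $\bar\eta\rho^k/w$.
It remains to sum over $k \ge 0$.
\end{proof}

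The two lemmas prove Proposition~\ref{prop:bound}.
To conclude, set
\begin{equation*}
w_a(x) = (1 + a x_+)^{1+\delta} \ \text{ in case (i)}, \qquad
w_a(x) = e^{a x_+} \ \text{ in case (ii)},
\end{equation*}
with $0 < a \le 1$ and $0 < a \le a_0$ respectively.
These are weights, because $(x+y)_+ \le x_+ + y_+$ and $1+u+v \le (1+u)(1+v)$ for $u,v \ge 0$.
By hypothesis $\rho_a \coloneqq \int h w_a$ is finite, and $w_a \downarrow 1$ as $a \downarrow 0$, so $\rho_a \to \mu < 1$ by dominated convergence.
Fix $a$ with $\rho_a < 1$.
Proposition~\ref{prop:bound} gives, for all $r > 0$,
\begin{equation*}
\alpha_N(r) \le \frac{\bar\eta\,(1+ar)^{-\delta}}{a\delta\,(1-\rho_a)} \ \text{ in case (i)}, \qquad
\alpha_N(r) \le \frac{\bar\eta\,e^{-ar}}{a\,(1-\rho_a)} \ \text{ in case (ii)}.
\end{equation*}
This proves Theorem~\ref{thm:main} and Corollary~\ref{cor:nonstationary}. \hfill$\blacksquare$

\section{Proof of Theorem \ref{thm:extension}}
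\label{sec:proofext}

Translate time so that $U$ and $V$ are the restrictions of $N$ to $I = (-\infty,-r/2]$ and $J = (r/2,\infty)$, and define $N^-$ and $N^+$ as in Appendix~\ref{sec:proof}.
The restriction $U'$ of $N^-$ to $I$ and the restriction $V'$ of $N^+$ to $J$ are independent.
Counting points of all types,
\begin{equation*}
p \coloneqq \PP(U \ne U') + \PP(V \ne V') \le \E[N^+(I)] + \E[N^-(J)].
\end{equation*}
Both $\mathcal L(U,V)$ and $\mathcal L(U) \otimes \mathcal L(V)$ are within distance $p$ of $\mathcal L(U',V') = \mathcal L(U') \otimes \mathcal L(V')$, hence within distance $2p$ of each other.

Let $w_a$ be as in Appendix~\ref{sec:proof}, and let $R$ be the matrix with entries $R_{ij} = \int h_{ij}(s)\,w_a(|s|)\,\dd s$.
By dominated convergence $R \to M$ as $a \downarrow 0$.
The spectral radius being continuous, we can fix $a$ for which that of $R$ is less than one, so that $C \coloneqq \sum_{k \ge 0} \sum_{i,j} (R^k)_{ij}$ is finite.

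Since $w_a(s) \le w_a(|s|)$, the computation \eqref{eqn:key} gives $h_{ij} * (1/w_a) \le R_{ij}/w_a$.
The mean intensities $g_{k,j}$ of the points of $N^-$ of generation $k$ and type $j$ satisfy $g_{0,j} \le \bar\eta/w_a$ and, as in \eqref{eqn:generations}, $g_{k+1,j} = \sum_i h_{ij} * g_{k,i}$.
By induction $g_{k,j} \le \bar\eta \sum_i (R^k)_{ij}/w_a$, whence
\begin{equation*}
\E[N^-(J)] \le C\bar\eta \int_{r/2}^\infty \frac{\dd x}{w_a(x)}.
\end{equation*}
Reversing time leaves $R$ unchanged, so $\E[N^+(I)]$ obeys the same bound. Thus
\begin{equation*}
\beta_N(r) \le 4C\bar\eta \int_{r/2}^\infty \frac{\dd x}{w_a(x)},
\end{equation*}
which is $\mathcal O(r^{-\delta})$ in the first case and $\mathcal O(e^{-ar/2})$ in the second. \hfill$\blacksquare$

\end{document}
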